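# Robust Piece Rates for a Sequence of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires agents one after another. She knows only some of the actions available to them, observes the action each one takes, and maximizes her worst-case discounted profit. Linear contracts are known to be optimal, but the optimal shares have been computed only for two periods and one known action. This paper solves the problem for finite and infinite horizons and arbitrary sets of known actions. If new actions can appear over time, a schedule of rate cuts fixed in advance is optimal, and observation is worthless. If the action set is constant, a bisection search is optimal. One product formula gives both guarantees. As the horizon grows, both converge, at rates identified exactly, to the guarantee of the optimal randomized contract.

> *"…there has been relatively little work to date on robust mechanism design in dynamic settings."*
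> — Carroll (2019)

## 1 Introduction

In Carroll's (2015) model of moral hazard, a principal knows some of an agent's actions and guards against all others. Her best contract pays a fixed share of output. The model has one period, so she never finds out what the agent can do.

Employers usually do find out. Liu (2026) therefore lets the principal hire agents in sequence and observe their actions. He considers an *advancing* technology, to which actions may be added over time, and a *constant* one. In both cases he proves that linear contracts remain optimal over any finite horizon. His backward induction does not say which shares to offer or what they guarantee. He computes these for two periods and one known action. To my knowledge, the general problem has remained open.

How should a principal without a prior explore? How much does she gain? This paper answers both questions exactly, under both technologies. An example conveys the main idea.

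**Example 1.** There are two periods and no discounting. The known action has expected output $1$ and cost $1/2$. The best static share, $1/\sqrt2$, guarantees about $0.086$ per period, or $0.172$ in total. Let $m_t$ be agent $t$'s expected output and $U_t$ his rent.

*A rate cut.* Offer the share $3/4$ and then $1/2$. The known action ensures $U_1\ge 1/4$. The second agent can copy the first and earn $U_1-m_1/4$. His pay, $m_2/2$, is at least this large. Total profit is therefore
$$\tfrac14 m_1+\tfrac12 m_2\ \ge\ U_1\ \ge\ \tfrac14 .$$
An unproductive action tempts the first agent only if it is cheap, and a cheap action remains attractive after the cut. The cut is sized so that the second period repays exactly what the first one loses.

*A bisection.* Now suppose the technology is constant, and start with the share $2/3$.

- If the principal moves down to $1/3$, copying gives $m_2/3\ge U_1-m_1/3$. Her second-period profit is at least $2(U_1-m_1/3)$.
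- If she moves up to $7/9$, the second agent earns at least $5/18$. His action would have earned the first agent at most $U_1$, so $m_2/9\ge 5/18-U_1$. Her second-period profit is at least $2(5/18-U_1)$.

The two bounds average to $5/18-m_1/3$, and first-period profit is $m_1/3$. By choosing the direction with the larger bound, she secures $5/18\approx0.278$ in total. $\square$

The idea comes from Kambhampati (2024), who studies agents working side by side. He calibrates a team bonus so that the effective piece rate falls when productivity falls. His worst case is a chain of actions, each undercutting the last. Here the chain unfolds over time, and the principal lowers the rate herself.

Theorem 1 shows that the policies in Example 1, suitably extended and tuned, cannot be beaten. The harder half of the proof bounds what any policy can achieve. Under a constant technology, the principal may return to any range of shares she has left, and every past choice restricts the actions that can still appear. I construct a family of barriers on the agents' rents that nature can maintain against all such moves (Lemmas 3 and 4). Theorem 2 then identifies what is lost, relative to randomization, over long horizons.

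### 1.1 Related Literature

The results bear on three lines of work. The first is dynamic robust contracting. The model is Liu's (2026), and I use his linearity theorem (Lemma 1). What is new is the value and an optimal policy for every horizon and known action set, including the infinite horizon. Proposition 1 extends his two-period comparison of first-period shares to all horizons. The upward move in Example 1 uses the revealed-preference logic found in his final-period analysis, in Burkett and Rosenthal (2023), and in Antic and Georgiadis (2023).

The second is randomization. Kambhampati (2023) shows that a lottery over linear contracts improves on Carroll's guarantee. Peng and Tang (2024) and Kambhampati, Toikka, and Vohra (2024) find the optimal guarantee; see also their joint paper (Kambhampati et al., 2025). The logarithmic scale for shares used below appears in the optimal lottery. My lower bound for an advancing technology is a sequential counterpart of their summation of incentive constraints. I show how closely a principal who never randomizes can approach their value.

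The third is online learning of prices and contracts, as in Kleinberg and Leighton (2003) and Zhu et al. (2023). Search over a parameter is a familiar tool there, and the results are rates of regret. The principal here observes more and maximizes a guarantee, and the search I describe is exactly optimal at each horizon.

## 2 Model

### 2.1 Environment

There are periods $t=1,\dots,T$, with $T\le\infty$, and one agent per period. Everyone is risk neutral. The principal's discount factor is $\beta>0$, with $\beta<1$ if $T=\infty$. Write $H_n=\sum_{k=0}^{n-1}\beta^k$.

Output lies in a compact set $Y\subset\mathbb R_+$ with minimum $0$ and maximum $\bar y$. An **action** $a=(F,c)$ consists of a distribution on $Y$ and a cost $c\ge0$. Its expected output is $m(a)$ and its cost is $c(a)$. A **technology** is a compact set of actions. The principal knows a technology $A^0$ whose actions are available to every agent. It includes the null action, which produces nothing and costs nothing.

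### 2.2 Contracts

A **contract** is a continuous function $w:Y\to\mathbb R_+$ with $w(0)=0$. It is **linear** with share $\alpha\ge0$ if $w(y)=\alpha y$.

In period $t$, the principal offers $w_t$ and nature selects a technology $A_t$. The agent then takes an action $a_t=(F_t,c_t)\in A_t$ that maximizes expected pay less cost. The principal observes $a_t$ and may choose among tied best responses. Let $K_t=A^0\cup\{a_1,\dots,a_{t-1}\}$.

**Definition 1.** Under an **advancing technology**, nature may select any $A_t\supseteq K_t$. Under a **constant technology**, it must also ensure that no action in $A_t$ would have given an earlier agent strictly more than the action he took.

### 2.3 Principal's Problem

A **policy** selects contracts and breaks ties as a deterministic function of past contracts and actions. Its guarantee is the infimum, over plays consistent with it, of
$$\sum_{t=1}^T\beta^{t-1}\,\mathbb E_{F_t}[y-w_t(y)].$$
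Let $V_T$ be the supremum of these guarantees. For finite $T$, backward induction shows that $V_T$ is the value of Liu's recursion
$$W(h)=\sup_w\ \inf_{A}\ \max_{(F,c)\text{ a best response to $w$ in }A}\big\{\mathbb E_F[y-w(y)]+\beta W(h,w,(F,c))\big\},$$
where $h$ is the history and $W=0$ after period $T$.

## 3 Analysis

The following conditions remove degenerate cases.

**Assumption 1.** Some $a\in A^0$ has $m(a)>c(a)$. Every $a\in A^0$ with $m(a)>0$ has $c(a)>0$.

Measure a share $\alpha<1$ by its **power** $z=-\ln(1-\alpha)$. At power $z$, action $a$ gives the agent the rent
$$r_a(z)=(1-e^{-z})m(a)-c(a)$$
and gives the principal the profit $r_a'(z)=e^{-z}m(a)$. For a technology $K$, let $u_K=\max_{a\in K}r_a$. Write $u_0$ for $u_{A^0}$.

### 3.1 Main Result

Set $b=1$ under an advancing technology and $b=2$ under a constant one. Let $\rho=\beta/b$ and
$$L_n(x)=\sum_{k=0}^{n-1}b^k\ln(1+\rho^kx).$$
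Given $x>0$, define
$$s_t=\ln(1+\rho^{t-1}x),\qquad l_t=\sum_{k=t}^{T}b^{k-t}s_k .$$
Thus $l_1=L_T(x)$ and $l_t=s_t+b\,l_{t+1}$, with $l_{T+1}=0$ if $T$ is finite. Let $U_t$ and $\pi_t$ denote the expected rent and profit in period $t$.

**Rate cutting** ($b=1$). Offer the power $z_t=l_t$. That is, offer the share
$$\alpha_t=1-\prod_{k=t}^T(1+\beta^{k-1}x)^{-1}.$$

**Bisection** ($b=2$). Keep a triple $(p_t,B_t,C_t)$, starting from $(0,0,u_0(l_1))$. Offer the power $z_t=p_t+l_{t+1}+s_t$. Then replace the triple by whichever of
$$\big(p_t,\ B_t,\ U_t-\rho^{t-1}x\,\pi_t\big)\qquad\text{and}\qquad\big(z_t,\ U_t,\ C_t\big)$$
has the larger difference between its third and second entries.

Under bisection, $[p_t,p_t+l_t]$ is the range of powers still under consideration. The number $B_t$ is the rent at its bottom, and $C_t$ is a lower bound on the rent at its top.

**Theorem 1.** *Suppose $\beta\le b$. Then*
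$$V_T=\max_{x>0}\frac{u_0(L_T(x))}{x}=\max_{x>0,\ a\in A^0}\ \frac1x\left[m(a)\Big(1-\prod_{k=0}^{T-1}(1+\rho^kx)^{-b^k}\Big)-c(a)\right].\tag{1}$$
*For any maximizing $x$, rate cutting is optimal under an advancing technology, and bisection is optimal under a constant technology.*

The two technologies differ only through $b$. Under a constant technology, period $t$ enters the formula as if it were divided into $2^{t-1}$ equal subperiods, each with its own rate cut.

The proof has three steps. Lemma 2 shows that the two policies attain (1). Lemma 3 constructs the barriers. Lemma 4 uses them to show that no policy does better.

### 3.2 Preliminaries: Linear Contracts

**Lemma 1 (Liu, 2026).** *Let $T$ be finite. Under either technology, the supremum defining $W(h)$ is attained by a linear contract at the initial history and at every feasible history in which all past contracts were linear.*

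This lemma is used only to extend my upper bound from linear contracts to all contracts. It is not needed if $A^0$ has a single non-null action. In that case every action constructed below mixes that action's distribution with zero output, and on such mixtures every contract acts as a linear one.

If action $a$ yields profit $\pi$ at power $z$, then for every real $s$,
$$r_a(z-s)=r_a(z)-\pi(e^s-1).\tag{2}$$
A low profit thus certifies that little rent is lost when the power is cut.

Finally, the maximum in (1) exists. The objective is continuous, is positive for large $x$, and is at most $\bar y/x$. It also vanishes as $x\to0$. Indeed, if $a_z$ attains $u_0(z)$, then $c(a_z)\le z\bar y$. Compactness and Assumption 1 give $u_0(z)/z\le m(a_z)\to0$ as $z\to0$, and $L_T(x)\le H_Tx$.

### 3.3 Proof of Main Result

#### 3.3.1 Calibrated Policies Attain the Formula

**Lemma 2.** *For every $x>0$, the policy above guarantees at least $u_0(L_T(x))/x$, however ties are broken.*

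*Proof.* Fix a play. I define numbers $G_t$ such that
$$G_1=u_0(l_1),\qquad b\,G_{t+1}\ge G_t-\rho^{t-1}x\,\pi_t,\qquad G_t\le\bar y\,l_t.\tag{3}$$

For $b=1$, let $G_{t+1}=r_{a_t}(l_{t+1})\le \bar y\,l_{t+1}$. Known actions remain available, so $U_t\ge G_t$. By (2), $G_{t+1}=U_t-\rho^{t-1}x\pi_t$. This gives (3).

For $b=2$, let $u$ be the supremum of $r_a$ over $A^0$ and all actions taken in the play. Then $u(0)=0$ and $u$ is $\bar y$-Lipschitz. Since the technology is constant, $u(z_t)=U_t$. By induction,
$$B_t=u(p_t)\qquad\text{and}\qquad C_t\le u(p_t+l_t).$$
The first candidate triple preserves these relations by (2), because $p_t+l_{t+1}=z_t-s_t$. The second preserves them because $z_t+l_{t+1}=p_t+l_t$. Hence $G_t:=C_t-B_t\le\bar y\,l_t$. The two candidate differences sum to $G_t-\rho^{t-1}x\pi_t$, and the policy takes the larger. This gives (3).

Multiply the middle inequality in (3) by $b^{t-1}$ and sum:
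$$x\sum_{t=1}^n\beta^{t-1}\pi_t\ \ge\ u_0(l_1)-\bar y\,b^nl_{n+1}.$$
The last term is zero at $n=T<\infty$. If $T=\infty$, then $b^nl_{n+1}$ is the tail of the convergent series $L_\infty(x)$ and tends to zero. $\square$

#### 3.3.2 The Worst-Case Sequence of Actions

Return to the rate cut in Example 1. Nature's worst reply is the chain of output–cost pairs
$$(1,\tfrac12)\ \to\ (\tfrac12,\tfrac18)\ \to\ (\tfrac14,0).$$
At the share on offer, each action ties with its predecessor, and a slight perturbation makes it strictly better. Profit is $1/8$ in each period. Nature does not jump directly to a costless action, because the principal could then keep all of that action's output in the second period.

Against an arbitrary policy, nature must limit both current profit and the value of what it reveals. It does so by controlling how fast known rents grow with power. For finite $n\ge1$, let $X_n$ be the inverse of $L_n$ on $[0,\infty)$. It is increasing, convex, and unbounded, with $X_n(0)=0$ and $X_n'(0)=1/H_n$.

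After a history of linear contracts, let $K$ be the set of known actions. Define a set $P$ of **anchors** as follows. If $b=1$, then $P=\{0\}$. If $b=2$, then $P$ consists of $0$ and the powers of all past shares below one.

**Definition 2.** The history is **$(n,v)$-bounded** if
$$u_K(p+l)\le u_K(p)+vX_n(l)\qquad\text{for all }p\in P,\ l\ge0.$$

The next lemma replaces the barrier $vX_n$ by a barrier for one period fewer. In its application, $d$ is the distance from the offered power down to the nearest anchor. The number $\pi$ is the profit nature concedes, and $R$ caps the rent it concedes above the rent at that anchor.

**Lemma 3 (Barriers).** *Suppose $\beta\le b$. Let $n\ge1$, $v>0$, $d\ge0$, and $\Gamma=vX_n$. There exist $\pi>0$, $\tilde v\ge0$, and $R$ such that $\pi+\beta\tilde v=v$ and, with $\tilde\Gamma=\tilde vX_{n-1}$:*

*(a) $\Gamma\le\tilde\Gamma$;*

*(b) $\pi\le v/H_n\le\pi e^d$;*

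*(c) $R-\pi(e^{d-l}-1)\le\tilde\Gamma(l)$ for all $l\ge0$;*

*(d) $\Gamma(d+l)\le R+\tilde\Gamma(l)$ for $l=0$ and, if $b=2$, for all $l\ge0$.*

*When $n=1$, read $\tilde\Gamma(0)=0$ and $\tilde\Gamma(l)=\infty$ for $l>0$.*

*Proof.* See Appendix A.1. $\square$

Part (c) limits the gain from later moving down, and part (d) limits the gain from moving up. Part (a) limits the gain from returning to a range left earlier.

#### 3.3.3 No Policy Does Better

**Lemma 4.** *Suppose $\beta\le b$ and $T<\infty$. If a feasible history $h$ of linear contracts has $n\ge1$ periods remaining and is $(n,v_0)$-bounded, then $W(h)\le v_0$.*

*Proof.* See Appendix A.2. $\square$

Let $v_0$ be the maximum in (1). Substituting $l=L_T(x)$ gives $u_0(l)\le v_0X_T(l)$ for all $l\ge0$. The initial history is therefore $(T,v_0)$-bounded. Lemmas 2 and 4 prove Theorem 1 for finite $T$.

For $T=\infty$, periods after $n$ contribute at most $\beta^n\bar y/(1-\beta)$. Hence $V_\infty\le V_n+\beta^n\bar y/(1-\beta)$. Since $L_n\le L_\infty$ and $u_0$ is nondecreasing, $V_n\le\max_xu_0(L_\infty(x))/x$. Letting $n\to\infty$ and applying Lemma 2 completes the proof. $\square$

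### 3.4 Optimal Shares

With one known action, the optimal policies can be compared with Carroll's share $\sqrt{c/m}$.

**Proposition 1.** *Suppose $\beta\le b$ and the only non-null known action has expected output $m$ and cost $c$.*

*(i) If $T\ge2$, optimal rate cutting starts strictly above $\sqrt{c/m}$, and optimal bisection starts strictly below it.*

*(ii) Fix $T<\infty$, and let $m=1$ and $c=1-\varepsilon$. As $\varepsilon\to0$, $V_T$ is of exact order $\varepsilon^{1+1/N}$. Here $N=T$ under an advancing technology and $N=2^T-1$ under a constant one.*

*Proof.* See Appendix A.3. $\square$

The static guarantee is of order $\varepsilon^2$. Even with two periods, then, exploration can raise the guarantee by an arbitrarily large factor.

For the action in Example 1 and $\beta=1$, formula (1) gives the following per-period guarantees, rounded to three decimals.

| $T$ | 1 | 2 | 3 | 5 | 10 | $T\to\infty$ |
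|---|---|---|---|---|---|---|
| Advancing | .086 | .125 | .142 | .158 | .172 | .187 |
| Constant | .086 | .139 | .160 | .176 | .184 | .187 |

## 4 Discussion

### 4.1 The Observability Assumption

Observing an action's cost and output distribution is demanding. Under an advancing technology with $\beta\le1$, it is also unnecessary. Rate cutting uses no observations, while Lemma 4 applies to a principal who sees every action. She gains because a tempting action persists, whether or not she sees it. Bisection does use observations, but only the current profit and rent.

As in Liu (2026), policies may not condition on realized output. Otherwise output could serve as a randomization device.

### 4.2 The Tie-Breaking Assumption

Lemma 2 holds for any best responses, and Lemma 4 lets the principal choose among them. Formula (1) is therefore the value under pessimistic tie-breaking as well.

### 4.3 The Discounting Assumption

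Theorem 1 covers every $\beta\le1$ under both technologies. Liu also allows later periods to carry more weight than earlier ones. For $\beta>b$, Lemma 2 still makes (1) a lower bound, but the proof of Lemma 3 fails. I do not determine the value in that range.

## 5 Long Horizons

In the static problem, the optimal randomized contract guarantees
$$V^*=\max_{z>0}\frac{u_0(z)}{z}$$
(Peng and Tang, 2024, Theorem 4.1 in their section on optimal randomized contracts; Kambhampati et al., 2025). Let $z^*>0$ be the smallest maximizer, and let $V_1$ be Carroll's guarantee.

**Theorem 2.** *Let $\beta\le1$ and $T\ge2$, and write $H=H_T$. Then*
$$HV_1<V_T^{\mathrm{advancing}}<V_T^{\mathrm{constant}}<HV^*.$$
*Along any sequence of pairs $(\beta,T)$ with $H\to\infty$,*
$$V^*-\frac{V_T}{H}=(1+o(1))\,\frac{V^*z^*}{2H^2}\sum_{k=0}^{T-1}\Big(\frac{\beta^2}{b}\Big)^k .$$

*Proof.* See Appendix A.4. $\square$

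Without discounting, the per-period shortfall is asymptotic to $V^*z^*/(2T)$ under an advancing technology and to $V^*z^*/T^2$ under a constant one. With an infinite horizon, the corresponding shortfalls are $V^*z^*(1-\beta)/4$ and $V^*z^*(1-\beta)^2$.

Patience thus substitutes for randomization. Under a constant technology, even the *total* shortfall $HV^*-V_T$ tends to zero.

## 6 Final Remarks

Piece-rate cuts are usually explained by an employer's inability to commit: she sees high output and revises the rate (Gibbons, 1987). Theorem 1 gives a different reason for them. An employer who fears unknown shortcuts may cut rates on a calendar announced in advance. Because the schedule ignores performance, even a worker who stays for every period has no reason to restrict output in order to influence it.

The theory also says when rates should respond to what is observed. If workers may keep finding new methods, responding cannot improve the guarantee. If the set of methods is fixed, the employer can attain the optimum by starting in the middle of a range of rates and moving up or down according to the rent and profit she sees.

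## Appendix A: Proofs

### A.1 Proof of Lemma 3

If $n=1$, then $X_1(l)=e^l-1$. Take $\pi=v$, $\tilde v=0$, and $R=v(e^d-1)$. All four claims are immediate.

Let $n\ge2$. Note that $L_n(x)=\ln(1+x)+bL_{n-1}(\rho x)$. Choose the unique $x\ge0$ with
$$d=\ln(1+x)+\bar l,\qquad\text{where }\bar l=L_{n-1}(\rho x).$$
Set
$$\lambda=\frac{v}{L_n'(x)},\qquad\pi=\frac{\lambda}{1+x},\qquad\tilde v=\lambda L_{n-1}'(\rho x),\qquad R=\pi x+\tilde v\rho x .$$
Differentiating the recursion for $L_n$ gives $\pi+\beta\tilde v=v$.

**Part (b).** Since $\rho\le1$,
$$(1+x)L_n'(x)=\sum_{k<n}\beta^k\frac{1+x}{1+\rho^kx}\ge H_n,$$
so $\pi\le v/H_n$. Also $\pi e^d=\lambda e^{\bar l}\ge\lambda\ge v/H_n$, because $L_n'(x)\le H_n$.

**Part (c).** The function $l\mapsto\tilde\Gamma(l)+\pi(e^{d-l}-1)$ is convex. At $\bar l$, its derivative is $\lambda-\pi(1+x)=0$ and its value is $R$. Its minimum is therefore $R$.

**A comparison inequality.** I claim that for every $x\ge0$, with $\bar l$ and $\tilde v$ defined from $x$ as above,
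$$\Gamma\big(L_n(x)-\bar l+l\big)-vx\ \le\ \tilde\Gamma(l)-\tilde v\rho x\qquad\text{for all }l\ge0.\tag{4}$$

Form vectors $\theta$ and $\tilde\theta$ from blocks $k=0,\dots,n-1$. Block $k$ has $b^k$ equal entries, given respectively by
$$\frac{\rho^k}{(1+\rho^kx)\,L_n'(x)}\qquad\text{and}\qquad\frac{\rho^k}{(1+\rho^{k+1}x)\,L_{n-1}'(\rho x)},$$
except that the last block of $\tilde\theta$ is zero. Each vector sums to one. Each is nonincreasing, because $\rho\le1$.

In blocks $k\le n-2$, the ratio $\tilde\theta_i/\theta_i$ is proportional to $(1+\rho^kx)/(1+\rho^{k+1}x)$, which is nonincreasing in $k$. In the last block the ratio is zero. So $\tilde\theta-\theta$ changes sign once, from positive to negative, and its partial sums are nonnegative. That is, $\tilde\theta$ majorizes $\theta$.

Let $\tau=(\tilde\Gamma(l)-\tilde v\rho x)/\lambda$. Then $X_{n-1}(l)=\rho x+\tau/L_{n-1}'(\rho x)$, and so
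$$l-\bar l=\sum_i\ln(1+\tau\tilde\theta_i),$$
with every argument positive. The function $t\mapsto\ln(1+\tau t)$ is concave on $[0,\max_i\tilde\theta_i]$, and this interval contains every $\theta_i$. Karamata's inequality states that the sum of a concave function over a vector is at least its sum over any vector that majorizes it (Marshall, Olkin, and Arnold, 2011). Therefore
$$l-\bar l\ \le\ \sum_i\ln(1+\tau\theta_i)\ =\ L_n\Big(x+\frac{\tau}{L_n'(x)}\Big)-L_n(x),$$
where the formula for $L_n$ is read on $(-1,\infty)$, on which it is increasing. Since $L_n(x)-\bar l+l\ge0$, it follows that
$$X_n\big(L_n(x)-\bar l+l\big)\le x+\frac{\tau}{L_n'(x)}.$$
Multiplying by $v$ gives (4).

**Part (a).** At $x=0$, inequality (4) reads $\Gamma\le(vH_{n-1}/H_n)X_{n-1}$. For the chosen $x$, part (b) gives $\tilde v=(v-\pi)/\beta\ge vH_{n-1}/H_n$. Hence $\Gamma\le\tilde\Gamma$.

**Part (d).** If $b=1$, then $d=L_n(x)$ and $\Gamma(d)=vx=R$. If $b=2$, then $L_n(x)-\bar l=d$ and $vx-\tilde v\rho x=R$, so (4) is the claim. $\square$

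### A.2 Proof of Lemma 4

The proof is by induction on $n$. Fix $v>v_0$ and let $\Gamma=vX_n$. By Lemma 1, I need only answer linear contracts.

For each such contract, I take $(\pi,\tilde v,R,\tilde\Gamma)$ from Lemma 3 and exhibit an admissible technology with two properties. Every best response yields profit at most $\pi$. If $n\ge2$, every best response also leads to an $(n-1,\tilde v)$-bounded history. Then $W(h)\le\pi+\beta\tilde v=v$, and letting $v\downarrow v_0$ finishes the proof.

Two facts are used throughout. First, boundedness and Lemma 3(a) give
$$u_K(\zeta)\le u_K(q)+\tilde\Gamma(\zeta-q)\qquad\text{for }q\in P,\ \zeta\ge q.\tag{5}$$
Second, suppose $a\in K$ attains $u_K(q)$ at some $q\in P$. Then $r_a(q+l)-r_a(q)\le\Gamma(l)$. Dividing by $l$ and letting $l\to0$ gives
$$e^{-q}m(a)\le v/H_n.\tag{6}$$

If the share is at least one, take $d=0$ and let nature select $K$. Profit is nonpositive, $P$ is unchanged, and (5) gives boundedness.

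Otherwise, let $z$ be the offered power. Let $p$ be the largest anchor not exceeding $z$, and apply Lemma 3 with $d=z-p$. Put $\hat m=\pi e^z$ and
$$U^\circ=\begin{cases}u_K(z)&\text{if }b=1,\\[2pt]\max_{l\ge0}\,[\,u_K(z+l)-\tilde\Gamma(l)\,]&\text{if }b=2.\end{cases}$$
The maximum exists because $u_K$ is continuous and bounded. In both cases $U^\circ\ge u_K(z)$.

**Case 1: $U^\circ=u_K(z)$, and every best response in $K$ has expected output at most $\hat m$.**

Nature selects $K$, and profit is at most $\pi$. Boundedness holds at the old anchors by (5). If $b=2$, it holds at the new anchor $z$ because $U^\circ=u_K(z)$.

If $d=0$, this case always applies. Indeed, (5) gives $U^\circ=u_K(z)$, and (6) applies with $\pi=v/H_n$.

**Case 2: all other situations.**

Here $d>0$. There exist $a^\circ\in K$ and $l^\circ\ge0$, with $l^\circ=0$ if $b=1$, such that
$$U^\circ=r_{a^\circ}(z+l^\circ)-\tilde\Gamma(l^\circ)\qquad\text{and}\qquad m(a^\circ)>\hat m .$$
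If $U^\circ=u_K(z)$, take $l^\circ=0$ and a best response with expected output above $\hat m$. If $U^\circ>u_K(z)$, take any maximizing pair. Then $l^\circ>0$ and $n\ge2$. The first-order condition and Lemma 3(a)–(b) give
$$e^{-z-l^\circ}m(a^\circ)=\tilde\Gamma'(l^\circ)\ge\tilde\Gamma'(0)\ge v/H_n\ge\pi,\tag{7}$$
so $m(a^\circ)>\hat m$.

Because $d>0$ and $v_0<v$, boundedness and Lemma 3(d) yield
$$U^\circ\le u_K(p)+v_0X_n(d+l^\circ)-\tilde\Gamma(l^\circ)<u_K(p)+R .$$
Let $U=U^\circ+\eta$, where $\eta>0$ is small enough that $U\le u_K(p)+R$. One further restriction on $\eta$ is imposed below.

Define an action $\hat a$ by mixing the distribution of $a^\circ$ with zero output so that its mean is $\hat m$. Choose its cost so that $r_{\hat a}(z)=U$. Nature selects $K\cup\{\hat a\}$. The unique best response is $\hat a$, and profit is $\pi$. By (2),
$$r_{\hat a}(\zeta)=U-\pi(e^{z-\zeta}-1).$$
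I now show that
$$r_{\hat a}(\zeta)\le u_K(q)+\tilde\Gamma(\zeta-q)\qquad\text{for }q\in P,\ \zeta\ge q.\tag{8}$$
There are no anchors in $(p,z]$, so three subcases remain.

*The anchor $q=p$.* Inequality (8) is Lemma 3(c) combined with $U\le u_K(p)+R$.

*Anchors $q<p$.* Let $a\in K$ attain $u_K(p)$. By (6) and Lemma 3(b), $m(a)\le\hat m$, so $r_{\hat a}-r_a$ is nondecreasing. By the previous subcase it is nonpositive at $p$. Hence $r_{\hat a}\le u_K$ on $[0,p]$, and (5) gives (8) for $\zeta\le p$. For $\zeta\ge p$,
$$r_{\hat a}(\zeta)\le u_K(p)+\tilde\Gamma(\zeta-p)\le u_K(q)+\tilde\Gamma(p-q)+\tilde\Gamma(\zeta-p)\le u_K(q)+\tilde\Gamma(\zeta-q).$$
The last step holds because $\tilde\Gamma$ is convex and vanishes at zero.

*Anchors $q>z$.* Put $\zeta^\circ=z+l^\circ$ and define the continuous function
$$f(\zeta)=\begin{cases}U^\circ+\tilde\Gamma(\zeta-z)&\text{if }z\le\zeta\le\zeta^\circ,\\ r_{a^\circ}(\zeta)&\text{if }\zeta\ge\zeta^\circ.\end{cases}$$
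On $(z,\zeta^\circ)$, we have $f'\ge\tilde\Gamma'(0)\ge\pi>r_{\hat a}'$, as in (7). Beyond $\zeta^\circ$, we have $f'>r_{\hat a}'$ because $m(a^\circ)>\hat m$. Thus $f-r_{\hat a}$ equals $-\eta$ at $z$ and is strictly increasing, with increments that do not depend on $\eta$.

Fix $\zeta_0>z$ no larger than any anchor above $z$. For small $\eta$,
$$r_{\hat a}\le f\quad\text{on }[\zeta_0,\infty).\tag{9}$$
It remains to bound $f(\zeta)$ for $\zeta\ge q$. If $\zeta\ge\zeta^\circ$, then $f(\zeta)\le u_K(\zeta)$, and (5) applies. If $q\le\zeta<\zeta^\circ$, then (5) and convexity give
$$\begin{aligned}f(\zeta)&=r_{a^\circ}(\zeta^\circ)-\big[\tilde\Gamma(\zeta^\circ-z)-\tilde\Gamma(\zeta-z)\big]\\&\le u_K(q)+\tilde\Gamma(\zeta^\circ-q)-\big[\tilde\Gamma(\zeta^\circ-q)-\tilde\Gamma(\zeta-q)\big]\\&=u_K(q)+\tilde\Gamma(\zeta-q).\end{aligned}$$
This proves (8).

*Admissibility.* Setting $\zeta=q=0$ in (8) gives $-c(\hat a)\le u_K(0)=0$, so the cost is nonnegative. This is all that is needed if $b=1$.

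If $b=2$, setting $\zeta=q$ shows that $\hat a$ does not improve on the choice of any earlier agent whose share was below one. Letting $\zeta\to\infty$ in (9) shows that $\hat a$ is no better than $a^\circ$ at share one. Since $\hat m<m(a^\circ)$, it is no better at any larger share. So $\hat a$ does not improve on the choice of any earlier agent.

*Boundedness.* At the old anchors, the rent is unchanged, and (5) and (8) give the required inequality. If $b=2$, the new anchor $z$ has rent $U$. For $a\in K$, the definition of $U^\circ$ gives $r_a(z+l)\le U+\tilde\Gamma(l)$. For the new action, Lemma 3(a)–(b) and $X_n(l)\ge l/H_n$ give
$$r_{\hat a}(z+l)=U+\pi(1-e^{-l})\le U+\frac{v\,l}{H_n}\le U+\tilde\Gamma(l).$$
The new history is therefore $(n-1,\tilde v)$-bounded. $\square$

### A.3 Proof of Proposition 1

**Part (i).** Write $L=L_T(x)$. The first-order condition for (1) is
$$1-\frac cm=e^{-L}\big(1+xL_T'(x)\big),\qquad\text{where }xL_T'(x)=\sum_{t=1}^Tb^{t-1}(1-e^{-s_t}).$$
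The first share satisfies $1-\alpha_1^2=e^{-z_1}(2-e^{-z_1})$.

If $b=1$, then $z_1=L$. Since $T\ge2$, we have $\sum_t(1-e^{-s_t})>1-e^{-L}$. Hence $1-c/m>1-\alpha_1^2$.

If $b=2$, then $z_1=s_1+l_2$, $L=z_1+l_2$, and $xL_T'(x)\le1-e^{-s_1}+2l_2$. Since $l_2>0$,
$$1-\frac cm\le e^{-z_1}\big[2(1+l_2)e^{-l_2}-e^{-z_1}\big]<1-\alpha_1^2 .$$

**Part (ii).** Here $V_T=\max_x(\varepsilon-e^{-L_T(x)})/x$. With $N=\sum_{k<T}b^k$,
$$(1+\rho^{T-1}x)^N\le e^{L_T(x)}\le(1+x)^N .$$
Taking $x=\rho^{1-T}(2/\varepsilon)^{1/N}$ gives $V_T\ge\rho^{T-1}(\varepsilon/2)^{1+1/N}$. Conversely, a positive objective requires $1+x>\varepsilon^{-1/N}$. Hence $V_T\le\varepsilon/(\varepsilon^{-1/N}-1)$. $\square$

### A.4 Proof of Theorem 2

Each of the four quantities in the first claim has the form $\max_xu_0(M(x))/x$. The corresponding functions $M$ satisfy, for $x>0$,
$$\ln(1+Hx)<\sum_{k<T}\ln(1+\beta^kx)<\sum_{k<T}2^k\ln\big(1+(\beta/2)^kx\big)<Hx .$$
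The maxima are attained and positive, and $u_0$ is strictly increasing where it is positive. The strict ranking follows.

For the second claim, put $\xi=Hx$ and
$$S=H^{-2}\sum_{k<T}(\beta^2/b)^k\le1/H .$$
For $t\ge0$, we have $t-t^2/2\le\ln(1+t)\le t-t^2/(2+2t)$. Summing over the terms of $L=L_T(\xi/H)$ gives
$$\xi-\frac{S\xi^2}{2}\ \le\ L\ \le\ \xi-\frac{S\xi^2}{2(1+\xi/H)}.\tag{10}$$
By Theorem 1, $V_T/H=\max_\xi u_0(L)/\xi$.

First choose $\xi$ so that $L=z^*$. By (10) and the monotonicity of $L$, this $\xi$ converges to $z^*$. Hence
$$\frac{V_T}{H}\ge\frac{V^*z^*}{\xi}\ge V^*\Big(1-\frac{S\xi}{2}\Big)=V^*\Big(1-(1+o(1))\frac{Sz^*}{2}\Big).$$
In particular, $V_T/H\to V^*$.

Now let $\xi$ be a maximizer. It is bounded, because $V_T/H\le\bar y/\xi$. Moreover, $u_0(\xi)/\xi\ge V_T/H\to V^*$. Every limit point of $\xi$ therefore maximizes $u_0(z)/z$, and so is at least $z^*$. Using $u_0(L)\le V^*L$ and (10),
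$$\frac{V_T}{H}\le V^*\Big(1-\frac{S\xi}{2(1+\xi/H)}\Big)\le V^*\Big(1-(1-o(1))\frac{Sz^*}{2}\Big).\qquad\square$$

## References

Antic, N., and G. Georgiadis (2023). "Robust Contracts: A Revealed Preference Approach." Working paper.

Burkett, J., and M. Rosenthal (2023). "Data-Driven Contract Design." Working paper.

Carroll, G. (2015). "Robustness and Linear Contracts." *American Economic Review* 105, 536–563.

Carroll, G. (2019). "Robustness in Mechanism Design and Contracting." *Annual Review of Economics* 11, 139–166.

Gibbons, R. (1987). "Piece-Rate Incentive Schemes." *Journal of Labor Economics* 5, 413–429.

Kambhampati, A. (2023). "Randomization Is Optimal in the Robust Principal-Agent Problem." *Journal of Economic Theory* 207.

Kambhampati, A. (2024). "Robust Performance Evaluation of Independent and Identical Agents." arXiv:2401.16542.

Kambhampati, A., B. Peng, Z. G. Tang, J. Toikka, and R. Vohra (2025). "Randomization and the Robustness of Linear Contracts." PIER Working Paper 25-004.

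Kambhampati, A., J. Toikka, and R. Vohra (2024). "Randomization and the Robustness of Linear Contracts." Working paper.

Kleinberg, R., and T. Leighton (2003). "The Value of Knowing a Demand Curve: Bounds on Regret for Online Posted-Price Auctions." *Proceedings of FOCS*.

Liu, C. (2026). "Robust Contracts with Exploration." arXiv:2212.00157, version of November 8, 2026.

Marshall, A. W., I. Olkin, and B. C. Arnold (2011). *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer.

Peng, B., and Z. G. Tang (2024). "Optimal Robust Contract Design." arXiv:2406.11528.

Zhu, B., S. Bates, Z. Yang, Y. Wang, J. Jiao, and M. I. Jordan (2023). "The Sample Complexity of Online Contract Design." *Proceedings of EC*.
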